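\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{Tm}{{\bf Theorem}}[section]
\newtheorem{La}[Tm]{{\bf Lemma}}
\newtheorem{Dn}[Tm]{{\bf Definition}}
\newtheorem{Cy}[Tm]{{\bf Corollary}}
\newtheorem{Pn}[Tm]{{\bf Proposition}}
\newtheorem{Rk}[Tm]{{\bf Remark}}
\newtheorem{Ex}[Tm]{{\bf Example}}
\numberwithin{equation}{section}

\def\A{\mathbb A}
\def\B{\mathbb B}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[The Koebe one-quarter theorem]
{The Koebe one-quarter theorem for slice hyperholomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove the Koebe one-quarter theorem, the growth theorem and Bieberbach's
inequality $|a_2|\le 2$, with the classical constants, for all normalized
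injective slice hyperholomorphic functions in the unit ball of the quaternions
or of the octonions. The Koebe functions are the only extremal ones. We do not
assume that a slice is preserved, nor any kind of starlikeness. In the first
part of the paper we associate to an injective function a kernel which depends
on a pure spinor, and we estimate it by a two-point maximum principle. In the
second part we deduce the sharp inequalities and settle the cases of equality.
\end{abstract}
\maketitle
\tableofcontents
\parindent 0cm

\section{Introduction}
A function $f(z)=z+a_2z^2+\cdots$ analytic and one-to-one in the open unit disk
satisfies $|a_2|\le2$, its image contains the disk of radius $1/4$, and
\[
\frac{|z|}{(1+|z|)^2}\le|f(z)|\le\frac{|z|}{(1-|z|)^2}.
\]
These theorems of Koebe and Bieberbach are the basis of geometric function
theory, see \cite{duren,goluzin}. They led to the conjecture $|a_n|\le n$, which
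de Branges proved in \cite{db} with ideas coming from Hilbert spaces of analytic
functions. Alpay, Colombo and Sabadini showed in \cite{acs} that Blaschke
products, Schur functions and de Branges--Rovnyak spaces have slice
hyperholomorphic counterparts. Here we consider the geometric side of that
theory.\\

Let $\A$ denote either the quaternions $\mathbb H$ or the octonions $\mathbb O$,
and let $\B$ be its open unit ball. We write $\mathscr S$ for the class of slice
hyperholomorphic functions
\[
f(q)=q+q^2a_2+q^3a_3+\cdots,\qquad a_k\in\A,
\]
which are injective in $\B$. It contains the Koebe functions
\[
k_e(q)=\sum_{k=1}^\infty kq^ke^{k-1},\qquad e\in\A,\quad|e|=1 .
\]
Our main result is the following, where $f'$ denotes the slice derivative.

\begin{Tm}\label{main}
Let $f\in\mathscr S$, $q\in\B$ and $r=|q|$. Then:
\begin{enumerate}
\item $|a_2|\le2$ and $|a_3-a_2^2|\le1$;
\item $f(\B)$ contains the open ball with center $0$ and radius $1/4$;
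\item $\dfrac{r}{(1+r)^2}\le|f(q)|\le\dfrac{r}{(1-r)^2}$;
\item $|f'(q)|\ge\dfrac{1-r}{(1+r)^3}$.
\end{enumerate}
The Koebe functions attain all these bounds. If $|a_2|=2$, or if $f$ omits a
value of modulus $1/4$, or if equality holds in $(3)$ or $(4)$ for some
$q\ne0$, then $f$ is a Koebe function.
\end{Tm}

Such results are available in the literature under additional hypotheses. Gal,
Gonz\'alez-Cervantes and Sabadini began the subject in \cite{ggs}, with special
subclasses of $\mathscr S$ such as the functions with real coefficients. Ren and
Wang \cite{rw} proved the growth, distortion and covering theorems for functions
which map one slice $\B\cap\C_I$ injectively into $\C_I$, and Wang \cite{wang}
did the same for the octonions. In these works the coefficients are tied to one
complex plane, and the complex theorem is applied there. Ren and Wang asked
whether the preservation of a slice is needed. Xu and Ren \cite{xr} and Gori and
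Vlacci \cite{gv} replaced it by conditions of starlikeness or convexity.
Theorem \ref{main} shows that, for growth and covering, injectivity in $\B$ is
enough.\\

The classical proof rests on the area theorem, on a square root transform and on
composition with the automorphisms of the disk. None of these tools is at hand
when the coefficients do not commute. We pass to the $\star$-reciprocal
$g(q)=f^{-\star}(q^{-1})$ and prove instead a counterpart of Goluzin's inequality
\[
\left|\frac{g(z)-g(w)}{z-w}\right|\ge\sqrt{(1-|z|^{-2})(1-|w|^{-2})},
\]
and hence of L\"owner's inequality $|g'(z)|\ge1-|z|^{-2}$; see
\cite{duren,goluzin} for the complex case. It implies that $|q|+|q|^{-1}$ is a
$1$-Lipschitz function of $g(q)$, and all the inequalities of Theorem \ref{main}
follow from this fact.\\

The proof is a maximum principle in two variables, which are moved as mirror
images of each other. This device is familiar from the coupling of diffusions
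and from nonlinear equations, see \cite{lr,il,andrews}. We also use the relation
between slice functions and orthogonal complex structures, which was brought out
by Gentili, Salamon and Stoppato in \cite{gss}. The new ingredient is
Proposition \ref{levi}: if the complex structure is moved along with the two
points in a suitable way, then the terms produced by noncommutativity have the
favorable sign.\\

Two questions are not settled here: the bound $|a_n|\le n$ for $n\ge3$, and the
sharp upper bound for $|f'(q)|$ at nonreal points. The remaining classical upper
bound, the one for the logarithmic derivative, is false in $\mathscr S$; see
Example \ref{false}.\\

Six sections follow this introduction. In Section 2 we fix the notation and
pass to the exterior of the ball. The kernel is introduced in Section 3, and
Section 4 contains the differential inequality which it satisfies. The two-point
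distortion theorem is proved in Section 5 and the inequalities of
Theorem \ref{main} in Section 6. The extremal functions are determined in
Section 7.

\section{Slice hyperholomorphic functions}
We refer to \cite{acs,gp} for the general theory. We identify $\A$ with $\R^N$,
where $N=2n$ is $4$ or $8$, and $\A\otimes\C$ with $\C^N$. The letter $i$ always
denotes the imaginary unit of $\C$. For $X=\alpha+i\beta\in\C^N$, with
$\alpha,\beta\in\A$, we set $\overline X=\alpha-i\beta$. We extend the Euclidean
product to a complex bilinear form $X\cdot Y$, and we put $Q(X)=X\cdot X$.\\

Let $\Sp$ be the unit sphere of $\im\A$. For $z=s+it\in\C$ and $I\in\Sp$ we write
$z_I=s+It$ and $[z]=\{z_I:I\in\Sp\}$. The slice hyperholomorphic functions which
we need are the convergent power or Laurent series $f(q)=\sum_kq^ka_k$. The
{\sl stem function} of $f$ is the $\C^N$-valued holomorphic function
$F(z)=\sum_kz^ka_k$. It satisfies $F(\bar z)=\overline{F(z)}$, and
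\[
f(z_I)=\alpha+I\beta\qquad\text{when}\qquad F(z)=\alpha+i\beta .
\]

\begin{La}\label{sphere}
Let $X=\alpha+i\beta\in\C^N$. Then
\[
\{x\in\A:Q(X-x)=0\}=\{\alpha+I\beta:I\in\Sp\}.
\]
This set is a point if $\beta=0$, and an $(N-2)$-sphere of radius $|\beta|$
otherwise. If $x'$ belongs to it, then
\begin{equation}\label{Qest}
|Q(X-x)|\le|x-x'|\,(|x-x'|+2|\beta|),\qquad x\in\A .
\end{equation}
\end{La}
\begin{proof}
We have $Q(X-x)=|\alpha-x|^2-|\beta|^2+2i(\alpha-x)\cdot\beta$. For $\beta\neq0$
the map $I\mapsto I\beta$ is a similarity of ratio $|\beta|$ from $\im\A$ onto
$\beta^\perp$, and the first claims follow. Next,
$Q(X-x)=|x'-x|^2+2(X-x')\cdot(x'-x)$, and the real and imaginary parts of $X-x'$
are orthogonal vectors of length $|\beta|$. This gives \eqref{Qest}.
\end{proof}

In particular
\begin{equation}\label{zeros}
x\in f([z])\quad\Longleftrightarrow\quad Q(F(z)-x)=0 .
\end{equation}
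Moreover $f$ is injective if and only if the sets $f([z])$, $\im z\ge0$, are
pairwise disjoint and reduce to a point only for real $z$.

\begin{Dn}
Let $\E=\{z\in\C:|z|>1\}$. We denote by $\Sigma$ the class of functions
\[
g(q)=q+b_0+q^{-1}b_1+q^{-2}b_2+\cdots,\qquad b_k\in\A,
\]
which are defined and injective in $|q|>1$, and by $G:\E\to\C^N$ the stem
function of $g$.
\end{Dn}

When $Q(X)\ne0$, the element $X$ has the inverse $X^{-1}=X^c/Q(X)$ in
$\A\otimes\C$. Here $X\mapsto X^c$ is the complex linear extension of the
conjugation of $\A$.

\begin{Pn}\label{inversion}
The formula $G(z)=F(1/z)^{-1}$ defines a bijection $f\mapsto g$ from $\mathscr S$
onto the set of functions in $\Sigma$ which omit $0$. We have
\begin{equation}\label{inv}
g([z])=\{x^{-1}:x\in f([1/z])\},\qquad b_0=-a_2,\qquad b_1=a_2^2-a_3 .
\end{equation}
\end{Pn}
\begin{proof}
Let $f\in\mathscr S$. By \eqref{zeros}, $Q(F(z))$ vanishes only at the origin.
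Thus $G$ is holomorphic in $\E$, and its coefficients are obtained from
$F(1/z)G(z)=1$. The description of $g([z])$ follows from \eqref{zeros} and from
the identity
\[
Q(X^{-1}-Y^{-1})=\frac{Q(X-Y)}{Q(X)Q(Y)} .
\]
It shows that $g$ omits $0$ and is injective. The converse is proved in the same
way.
\end{proof}

\begin{Ex}\label{koebe}{\rm
Let $|b|=1$ and $g(q)=q+b_0+q^{-1}b$. If $|p|\ge1$, $|q|>1$ and $p\ne q$, then
$|(q^{-1}-p^{-1})b|<|q-p|$. So $g\in\Sigma$, and $g$ omits the values which the
same formula takes on $|q|=1$. For $b_0=-2e$ and $b=e^2$ these include $g(e)=0$
and $g(-e)=-4e$. The corresponding element of $\mathscr S$ is $k_e$, which
therefore omits $-e^{-1}/4$. The bounds (3) and (4) of Theorem \ref{main} are
attained by $k_e$ at the points $\pm re^{-1}$.}
\end{Ex}

\section{The kernel associated to an injective function}
We first recall the spin representation; see \cite{lm}. Let
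$\Lambda=\bigoplus_k\Lambda^k$ be the exterior algebra of $\C^n$. Its Hermitian
product $\langle\cdot,\cdot\rangle$ is taken linear in the first variable, and its
unit is denoted by $o\in\Lambda^0$. For $X\in\C^N$ set
\[
a(X)=(X_1+iX_2,\ldots,X_{N-1}+iX_N)\in\C^n=\Lambda^1 .
\]
We let $X$ act on $\Lambda$ as the operator
$a(X)\wedge\,+\,(a(\overline X)\wedge)^*$, which we also denote by $X$. It depends
complex linearly on $X$, and
\begin{equation}\label{cliff}
X^*=\overline X,\qquad XY+YX=2\,X\cdot Y .
\end{equation}
In Sections 3--5, a product of vectors applied to an element of $\Lambda$ means
the composition of these operators, except that $I\beta$ is always a product in
$\A$. Note that $|xu|=|x||u|$ for $x\in\R^N$ and $u\in\Lambda$.\\

The unit vectors of $\R^N$ and the unimodular scalars generate a compact Lie
group $\Gamma={\rm Pin}^c(N)$ of unitary operators. For a real unit vector $y$
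we have $yXy=2(X\cdot y)y-X$. Since $N$ is even, the maps
$X\mapsto\gamma X\gamma^{-1}$, $\gamma\in\Gamma$, are thus exactly the real
orthogonal transformations. A {\sl pure spinor} is a nonzero multiple of an
element of the orbit $\Gamma o$. The pure spinors form a smooth cone
$\mathscr P$ over a compact manifold.

\begin{La}\label{pure}\mbox{}\\
$(a)$ Let $u\in\mathscr P$ and $X\in\C^N$. There is $x\in\R^N$ with $Xu=xu$. We
have $Q(X-x)=0$, and $Xu$ is either pure or zero.\\
$(b)$ For every $I\in\Sp$ there is $u_I\in\mathscr P$ such that
$(\alpha+i\beta)u_I=(\alpha+I\beta)u_I$ for all $\alpha,\beta\in\A$.
\end{La}
\begin{proof}
We have $Xo=a(X)$, and $a$ maps $\R^N$ bijectively onto $\C^n$. Hence
$(\alpha+i\beta)o=(\alpha+J_0\beta)o$, where $J_0$ is the standard orthogonal
complex structure of $\R^N$. Acting with $\Gamma$ we see that each pure spinor
satisfies this relation for some orthogonal complex structure, and that all such
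structures occur. Left multiplication by $I$ is one of them. Finally
$(X-x)u=0$ implies $Q(X-x)=0$ by \eqref{cliff}.
\end{proof}

In the rest of this section, and in the next two, we fix $g\in\Sigma$. We set
\[
K(z,w)=\frac{G(z)-G(w)}{z-w}
=1-\sum_{k\ge1}b_k\sum_{j=1}^kz^{-j}w^{j-k-1},\qquad z,w\in\E .
\]
For each $R>1$ we have $K(z,w)=1+O(|zw|^{-1})$ on $|z|,|w|\ge R$. The unit $1$ of
$\A$ acts on $\Lambda$ as a unitary operator. Injectivity enters the two-point
theorem only through the next result.

\begin{Pn}\label{nonzero}
For all $z,w\in\E$ and $u\in\mathscr P$,
\[
\langle K(z,w)u,K(z,\bar w)u\rangle\ne0\qquad\text{and}\qquad Q(K(z,w))\ne0 .
\]
\end{Pn}
\begin{proof}
Fix $u$ with $|u|=1$, and call $P(z,w)$ the first expression. It is continuous,
it is holomorphic in $w$, and $P(z,\bar w)=\overline{P(z,w)}$. It tends to $1$ as
$w\to\infty$, and $P(z,z)\to1$ as $z\to\infty$. By Lemma \ref{pure} and
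\eqref{zeros} we have $G(z)u=xu$ with $x\in g([z])$. So \eqref{cliff} gives
\begin{equation}\label{PQ}
(z-w)(\bar z-w)P(z,w)=\langle(x-G(w))u,(x-G(\bar w))u\rangle=Q(G(w)-x).
\end{equation}
Since $g$ is injective, $P(z,\cdot)$ can vanish only at $z$ and $\bar z$, and it
vanishes at both or at neither.

The set of $z$ such that $P(z,z)=0$ is closed in $\E$. It is also open. Indeed,
if $z_0$ belongs to it, then by Hurwitz's theorem $P(z,\cdot)$ has a zero for
every $z$ near $z_0$. As this set is bounded and $\E$ is connected, it is empty.

If $Q(K(z,w))=0$, then $K(z,w)u_I=0$ for some $I\in\Sp$, by Lemmas \ref{sphere}
and \ref{pure}. This contradicts the first part.
\end{proof}

\begin{Dn}
The {\rm distortion kernel} of $g$ is the function
\[
D(z,w,u)=\frac{|\langle K(z,w)u,v\rangle|}{|u|\,|v|},\qquad
\text{where}\quad v=K(z,\bar w)u .
\]
\end{Dn}

By Proposition \ref{nonzero}, $D$ is smooth and strictly positive on
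$M=\E\times\E\times\mathscr P$. It does not change when $u$ or $v$ is multiplied
by a nonzero complex number.

\section{A differential inequality}
We now prescribe how the spinor moves with the two points: it stays fixed when
$w$ moves, and it keeps $v$ fixed when $z$ moves. More precisely, given
$(z_0,w_0,u_0)\in M$, we define $u(z)$ by
\begin{equation}\label{transport}
K(z,\bar w_0)u(z)=K(z_0,\bar w_0)u_0 .
\end{equation}
The inverse of the operator $K$ is $K/Q(K)$. Hence $u(z)$ is holomorphic, and it
is pure by Lemma \ref{pure}. For a smooth real function $\psi$ on $M$ and
$\xi,\eta\in\C$ we set, at the point $(z_0,w_0,u_0)$,
\[
\begin{split}
Z\psi&=\partial_z\,\psi(z,w_0,u(z))\big|_{z=z_0},\qquad
W\psi=\partial_w\,\psi(z_0,w,u_0)\big|_{w=w_0},\\
\mathscr L\psi&=\partial_\zeta\partial_{\bar\zeta}\,
\psi\big(z_0+\xi\zeta,\;w_0+\eta\bar\zeta,\;u(z_0+\xi\zeta)\big)\big|_{\zeta=0}.
\end{split}
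\]
Thus $Z$ and $W$ are smooth complex vector fields on $M$. The number
$\mathscr L\psi$ depends continuously on the point and on $(\xi,\eta)$, and it is
nonnegative at a local minimum of $\psi$.

\begin{Pn}\label{levi}
Let $\Theta=\log D$. At every point of $M$ with $z\ne w$, and for all
$\xi,\eta\in\C$,
\begin{equation}\label{ineq}
\mathscr L\Theta\le\re\left[\xi\eta\left(2\,\frac{Z\Theta-W\Theta}{z-w}
-4\,Z\Theta\;W\Theta\right)\right].
\end{equation}
\end{Pn}
\begin{proof}
By continuity we may assume that the point $(z_0,w_0,u_0)$ also satisfies
$z_0\neq\bar w_0$. Put $z=z_0+\xi\zeta$ and $w=w_0+\eta\bar\zeta$. Then $z$ and
$\bar w$ are holomorphic in $\zeta$, and so are $u=u(z)$ and
$v=K(z,\bar w)u(z)$. We multiply $u$ and $v$ by holomorphic scalar functions so
that, at $\zeta=0$,
\[
|u|=|v|=1,\qquad u'\perp u,\qquad v'\perp v,
\]
where the prime denotes $d/d\zeta$. At $\zeta=0$ the vector $u'$ is $\xi$ times a
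fixed vector and, by \eqref{transport}, $v'$ is $\bar\eta$ times a fixed vector.
Set
\[
A=G(z)-G(w),\qquad\Delta=G(z)-G(\bar w),\qquad\Phi=\langle Au,v\rangle,
\]
and let $X=\xi\,\frac{dG}{dz}(z_0)$ and $Y=\bar\eta\,\frac{dG}{dz}(\bar w_0)$. The
function $L=\Theta+\log|z-w|$ is given along our curve by
\begin{equation}\label{L}
L=\log|\Phi|-\log|u|-\log|v| .
\end{equation}
From now on all quantities are evaluated at $\zeta=0$. There we have
$\Phi\neq0$, $A_\zeta=X$, $A_{\bar\zeta}=-\overline Y$ and $\Delta'=X-Y$.\\

STEP 1: {\sl It holds that $\Phi_\zeta/\Phi=2\xi\,ZL$ and
$\Phi_{\bar\zeta}/\Phi=2\eta\,WL$.}\\

We have
\[
\Phi_\zeta=\langle Xu+Au',v\rangle=\xi\phi_1,\qquad
\Phi_{\bar\zeta}=-\langle\overline Yu,v\rangle+\langle Au,v'\rangle=\eta\phi_2,
\]
with $\phi_1,\phi_2$ independent of $\xi,\eta$. The last two terms in \eqref{L}
have zero differential. So $dL=\re[(\phi_1\,dz+\phi_2\,dw)/\Phi]$, which is the
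claim.\\

STEP 2: {\sl It holds that
$\Phi_{\zeta\bar\zeta}=-\langle\overline Au',v'\rangle$.}\\

We have $\Delta u=\mu v$ identically in $\zeta$, with $\mu$ holomorphic and
nonzero. We differentiate this relation and separate the terms in $\xi$ from
those in $\bar\eta$. We obtain
\begin{equation}\label{rel}
Xu+\Delta u'\in\C v,\qquad Yu+\mu v'\in\C v .
\end{equation}
By \eqref{cliff} we have $\Delta v\in\C u$ and
$\mu Yv=Y\Delta u=2(Y\cdot\Delta)u-\Delta Yu$. Hence the second relation in
\eqref{rel} gives $Yv-\Delta v'\in\C u$. Since $u'\perp u$ and $v'\perp v$, it
follows that
\[
\langle Xu,v'\rangle=-\langle\Delta u',v'\rangle,\qquad
\langle\overline Yu',v\rangle=\langle u',Yv\rangle
=\langle\overline\Delta u',v'\rangle .
\]
Therefore
\[
\Phi_{\zeta\bar\zeta}=\langle Xu,v'\rangle+\langle Au',v'\rangle
-\langle\overline Yu',v\rangle
=\langle(A-\Delta-\overline\Delta)u',v'\rangle .
\]
It remains to note that $\Delta+\overline\Delta=A+\overline A$, because
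$G(\bar w)=\overline{G(w)}$.\\

STEP 3: {\sl It holds that $|\Phi_{\zeta\bar\zeta}|\le|\Phi|\,|u'|\,|v'|$.}\\

Acting with an element of $\Gamma$ on all the spinors and vectors involved, we
may assume that $u=o$. Then $\mu v=a(\Delta)\in\Lambda^1$. By \eqref{rel}, both
$v'$ and $\Delta u'$ belong to $\Lambda^1$. So
$u'=\Delta(\Delta u')/Q(\Delta)$ belongs to $v\wedge\Lambda^1+\Lambda^0$. As
$u'\perp o$, we can write $u'=v\wedge\omega$, where $\omega\in\Lambda^1$,
$\omega\perp v$ and $|\omega|=|u'|$. Using $v'\perp v$ and
$\Phi=\langle a(A),v\rangle$ we get
\[
\langle\overline Au',v'\rangle=\langle v\wedge\omega,a(A)\wedge v'\rangle
=\overline\Phi\,\langle\omega,v'\rangle .
\]
The claim follows from Step 2.\\

STEP 4: {\sl We prove \eqref{ineq}.}\\

By \eqref{L} and Steps 1 and 3,
\[
\mathscr LL=\re\left[\frac{\Phi_{\zeta\bar\zeta}}{\Phi}
-\frac{\Phi_\zeta\Phi_{\bar\zeta}}{\Phi^2}\right]-\frac{|u'|^2+|v'|^2}{2}
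\le-4\re[\xi\eta\,ZL\;WL].
\]
We substitute
\[
ZL=Z\Theta+\frac1{2(z-w)},\quad WL=W\Theta-\frac1{2(z-w)},\quad
\mathscr LL=\mathscr L\Theta+\re\frac{\xi\eta}{(z-w)^2}.
\]
The terms in $(z-w)^{-2}$ cancel, and \eqref{ineq} remains.
\end{proof}

\section{The two-point distortion theorem}
We use the notation $m(z,w)=\sqrt{(1-|z|^{-2})(1-|w|^{-2})}$.

\begin{Tm}\label{two}
Let $g\in\Sigma$. Then $D(z,w,u)\ge m(z,w)$ for all $(z,w,u)\in M$.
\end{Tm}
\begin{proof}
For $R>1$ the function $g(Rq)/R$ belongs to $\Sigma$ and has the kernel
$D(Rz,Rw,u)$. It is enough to treat these functions. So we may assume that
$\Theta=\log D$ is bounded on $M$ and tends to $0$ uniformly as $|zw|\to\infty$.
Fix $c>1$ and set
\[
h(z)=\frac c2\log(1-|z|^{-2}),\qquad\Xi(z,w,u)=\Theta(z,w,u)-h(z)-h(w).
\]
We will show that $\Xi\ge0$, and the theorem follows as $c\to1$. Assume that
$\Xi$ takes a negative value. We have $\Xi\ge\Theta$, and $\Xi\to+\infty$ when
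$|z|\to1$ or $|w|\to1$. Hence $\Xi$ attains its minimum at a point
$(z_0,w_0,u_0)\in M$.\\

STEP 1: {\sl Choose at each point $\xi=(|z|^2-1)z/|z|$ and
$\eta=(|w|^2-1)w/|w|$. Then, for $z\ne w$,
\begin{equation}\label{Xi}
\mathscr L\Xi\le-\frac{c(c-1)}{|zw|}
+2\re\left[\xi\eta\,\frac{Z\Xi-W\Xi}{z-w}\right]+E,
\end{equation}
where $E$ is continuous on $M$ and vanishes at the critical points of $\Xi$.}\\

We have
\[
h_1(z):=\partial_zh(z)=\frac{c}{2z(|z|^2-1)},\qquad
\partial_z\partial_{\bar z}h(z)=-\frac{c}{2(|z|^2-1)^2}.
\]
Thus $\mathscr L\Theta=\mathscr L\Xi-c$, $Z\Theta=Z\Xi+h_1(z)$ and
$W\Theta=W\Xi+h_1(w)$. A direct computation gives
\[
\xi\eta\left(2\,\frac{h_1(z)-h_1(w)}{z-w}-4h_1(z)h_1(w)\right)
=\frac{c}{|zw|}\left(1-c-\frac{z|z|^2-w|w|^2}{z-w}\right).
\]
Moreover
\[
\re\frac{z|z|^2-w|w|^2}{z-w}
=\frac{|z|^2+|w|^2}{2}+\frac{(|z|^2-|w|^2)^2}{2|z-w|^2}\ge|zw| .
\]
So \eqref{ineq} implies \eqref{Xi}, with
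$E=-4\re[\xi\eta\,(Z\Theta\,W\Theta-h_1(z)h_1(w))]$.\\

STEP 2: {\sl The case $z_0\ne w_0$ cannot occur.}\\

At the minimum we have $Z\Xi=W\Xi=E=0$ and $\mathscr L\Xi\ge0$. This contradicts
\eqref{Xi}.\\

STEP 3: {\sl The case $z_0=w_0$ cannot occur.}\\

Let $r=|z_0|$. With $u(z)$ as in \eqref{transport}, consider the curve
\[
\sigma(\tau)=\big(z_0e^{i\tau},\,z_0e^{-i\tau},\,u(z_0e^{i\tau})\big)
\]
and the real vector field $V$ defined by $V\psi=2\re[iz_0(Z\psi-W\psi)]$. The
value of $V$ at $\sigma(0)$ is $\dot\sigma(0)$. Since $\sigma(0)$ is a minimum
point of $\Xi$,
\[
\lim_{\tau\to0}\frac{(V\Xi)(\sigma(\tau))}{\tau}
={\rm Hess}\,\Xi\,(\dot\sigma(0),\dot\sigma(0))\ge0 .
\]
Along the curve we have $\xi\eta=(r^2-1)^2z_0^2/r^2$ and $z-w=2iz_0\sin\tau$.
Hence the middle term on the right side of \eqref{Xi} equals
\[
-\frac{(r^2-1)^2}{2r^2}\,\frac{(V\Xi)(\sigma(\tau))}{\sin\tau},
\]
and its limit is nonpositive. Letting $\tau\to0$ in \eqref{Xi} we obtain
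$\mathscr L\Xi<0$ at the minimum, a contradiction.
\end{proof}

\begin{Cy}\label{slices}
Let $g\in\Sigma$, $z,w\in\E$ and $I\in\Sp$. Then
\begin{align}
|g(z_I)-g(w_I)|&\ge m(z,w)\,|z-w|,\label{gol1}\\
|Q(G(w)-g(z_I))|&\ge m(z,w)\,|z-w|\,|g(z_I)-g(\bar w_I)| .\label{gol2}
\end{align}
\end{Cy}
\begin{proof}
Take $u=u_I$ of norm one, so that $G(z)u=g(z_I)u$ for every $z$. Then
$|z-w|\,|K(z,w)u|=|g(z_I)-g(w_I)|$, and \eqref{gol1} follows from
$|K(z,w)u|\ge D(z,w,u)$. By \eqref{PQ}, the left side of \eqref{gol2} equals
$D(z,w,u)\,|z-w|\,|z-\bar w|\,|K(z,\bar w)u|$, and \eqref{gol2} follows as well.
\end{proof}

\section{Growth and covering}
Let $g\in\Sigma$ and let $\Omega$ be its image. By invariance of domain, $\Omega$
is open and $g^{-1}$ is continuous. For $x\in\Omega$ let $z(x)$ be the point of
$\E$ with $\im z(x)\ge0$ such that $x\in g([z(x)])$. We define
\[
\varphi(x)=\begin{cases}|z(x)|+|z(x)|^{-1},&x\in\Omega,\\
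2,&x\in\A\setminus\Omega.\end{cases}
\]
The next lemma compares points which need not come from the same slice.

\begin{La}\label{local}
For every $x\in\Omega$,
\[
\limsup_{x'\to x}\frac{|z(x')-z(x)|}{|x'-x|}\le\frac1{1-|z(x)|^{-2}} .
\]
\end{La}
\begin{proof}
Write $z=z(x)$, $w=z(x')$, $x=g(z_I)$ and $x'=g(w_J)$. If $z$ is real, then
$x=g(z_J)$ and we apply \eqref{gol1}. Otherwise, \eqref{gol2} and \eqref{Qest}
give
\[
m(z,w)\,|z-w|\,|g(z_I)-g(\bar w_I)|\le|x-x'|\,\big(|x-x'|+2|\beta(w)|\big),
\]
where $G=\alpha+i\beta$. As $x'\to x$, the last factor on each side tends to
$2|\beta(z)|$, which is not zero.
\end{proof}

\begin{Tm}\label{lip}
Let $g\in\Sigma$. For all $x,y\in\A$,
\[
|\varphi(x)-\varphi(y)|\le|x-y|\qquad\text{and}\qquad|x-b_0|\le\varphi(x).
\]
In particular, the values omitted by $g$ lie in the ball $|x-b_0|\le2$. Moreover
$|b_1|\le1$.
\end{Tm}
\begin{proof}
If $g(q_k)$ converges to a point outside $\Omega$, then $|q_k|\to1$. So $\varphi$
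is continuous on $\A$. The derivative of $r+r^{-1}$ is $1-r^{-2}$. Thus, by
Lemma \ref{local}, $\varphi$ is $1$-Lipschitz on every segment contained in
$\Omega$. As it is continuous, and constant outside $\Omega$, it is $1$-Lipschitz
on $\A$.

Write $x-b_0=|x-b_0|e$ with $|e|=1$. As $r\to\infty$ we have
$g(re)=re+b_0+o(1)$, and so
\[
\varphi(x)\ge r+r^{-1}-|g(re)-x|=|x-b_0|+o(1).
\]
Finally choose $e$ with $|e|=1$ and $b_1=|b_1|e^2$. The Lipschitz property gives
\[
1-r^{-2}\le\Big|\frac{d}{dr}g(re)\Big|=1-|b_1|r^{-2}+O(r^{-3}),
\]
and hence $|b_1|\le1$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{main}]
Let $g$ be associated to $f$ by Proposition \ref{inversion}. By \eqref{inv} we
have $\varphi(0)=2$ and
\begin{equation}\label{phif}
\varphi(f(q)^{-1})=r+r^{-1},\qquad 0<|q|=r<1 .
\end{equation}
Also, $\varphi(y^{-1})=2$ when $y\notin f(\B)$. We now apply Theorem \ref{lip}.\\

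$(1)$ We have $|a_2|=|b_0|\le\varphi(0)=2$ and $|a_3-a_2^2|=|b_1|\le1$.\\

$(2)$ If $y\notin f(\B)$, then $|y^{-1}+a_2|\le2$, and so
\begin{equation}\label{cover}
|y|\ge\frac1{2+|a_2|}\ge\frac14 .
\end{equation}

$(3)$ The inequalities $\varphi(x)-\varphi(0)\le|x|\le\varphi(x)+|b_0|$, taken at
$x=f(q)^{-1}$, read
\begin{equation}\label{growth}
r+r^{-1}-2\le|f(q)|^{-1}\le r+r^{-1}+|a_2| .
\end{equation}
Since $|a_2|\le2$, this gives both bounds.\\

$(4)$ Let $q=re$. By \eqref{phif} and the Lipschitz property,
\[
r^{-2}-1\le\Big|\frac d{dr}f(re)^{-1}\Big|=\frac{|f'(q)|}{|f(q)|^2}.
\]
Together with $(3)$ this gives
\begin{equation}\label{dist}
|f'(q)|\ge\frac{1-r^2}{r^2}\,|f(q)|^2\ge\frac{1-r}{(1+r)^3}.
\end{equation}
\end{proof}

\begin{Rk}{\rm
At real points the upper distortion bound follows in the classical way. For
$-1<t<1$ the function
\[
\Big(F\Big(\frac{z+t}{1+tz}\Big)-f(t)\Big)\big((1-t^2)f'(t)\big)^{-1}
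\]
is the stem function of an element of $\mathscr S$, since right multiplication is
a similarity of $\A$. Its second coefficient is
$\frac12(1-t^2)f''(t)f'(t)^{-1}-t$. Applying $(1)$ and integrating, we obtain
$|f'(t)|\le(1+|t|)/(1-|t|)^3$.}
\end{Rk}

\begin{Ex}\label{false}{\rm
For the functions considered in \cite{rw} one also has
$|qf'(q)\star f^{-\star}(q)|\le(1+r)/(1-r)$. This fails in $\mathscr S$. Let $I,J$
be orthogonal imaginary units of $\mathbb H$. By Example \ref{koebe}, the function
$g(q)=q-(I+J)+q^{-1}JI$ belongs to $\Sigma$ and omits $g(J)=0$. The corresponding
$f\in\mathscr S$ has $F(z)=z(1-zI)^{-1}(1-zJ)^{-1}$. The stem function of
$qf'\star f^{-\star}$ is
\[
zF'(z)F(z)^{-1}=\frac{1+zI}{1+z^2}+\frac{(1+zI)(zJ-z^2)(1-zI)}{(1+z^2)^2},
\]
and its component along $IJ$ is $2z^2/(1+z^2)^2$. So the maximum of
$|qf'\star f^{-\star}|$ on the sphere $[ir]$ is at least $2r^2/(1-r^2)^2$.}
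\end{Ex}

\section{Extremal functions}
All the cases of equality reduce to the following statement.

\begin{Pn}\label{rigid}
Let $g\in\Sigma$ and $c,e\in\A$ with $|e|=1$. Assume that $\varphi(c+se)=s$ for
all $s$ in a nonempty open subinterval of $(2,\infty)$. Then
$g(q)=q+c+q^{-1}e^2$.
\end{Pn}
\begin{proof}
Subtracting a constant from $g$, we may assume that $c=0$.\\

STEP 1: {\sl We have $b_0=0$, and there is $\lambda=\cos\theta+i\sin\theta$, with
$0\le\theta\le\pi$, such that
\begin{equation}\label{ray}
Q(G(z)-t_\pm(z)e)=0,\quad z\in\E,\qquad\text{where}\quad
t_\pm(z)=\lambda^{\mp1}z+\lambda^{\pm1}z^{-1}.
\end{equation}}

For $r$ in an interval, the point $z_r=z((r+r^{-1})e)$ has modulus $r$. By
Lemma \ref{local} we have $|z_r-z_{r'}|\le|r-r'|$. So $z_r=r\lambda$, with
$\lambda$ independent of $r$. Thus \eqref{ray} holds for $t_+$ on a segment, and
hence in $\E$. By conjugation it holds for $t_-$.

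Therefore $(r+r^{-1})e\in g([r\lambda])$ for all $r>1$. This gives
$|se-b_0|=s+o(1)$ as $s\to\infty$, that is, $b_0\cdot e=0$. Theorem \ref{lip}
gives $|se-b_0|\le s$, and so $b_0=0$.\\

If $\lambda=\pm1$, then $g(\pm r)=(r+r^{-1})e$. Hence $e=\pm1$ and
$g(q)=q+q^{-1}$, as required. From now on $0<\theta<\pi$. Then $t_+$ and $t_-$
are the two roots of $t^2-2t\,G\cdot e+Q(G)$, and so
\begin{equation}\label{roots}
G(z)\cdot e=(z+z^{-1})\cos\theta,\qquad Q(G(z))=z^2+z^{-2}+2\cos2\theta .
\end{equation}
In particular $\re e=\cos\theta$.\\

STEP 2: {\sl The statement holds when $\theta=\pi/2$.}\\

Fix $r>1$ and write $G(ir)=\alpha+i\beta$. By \eqref{roots},
$|\beta|^2-|\alpha|^2=(r+r^{-1})^2$. By Theorem \ref{lip}, the sphere $g([ir])$
lies in the ball $|x|\le r+r^{-1}$, so that $|\beta|\le r+r^{-1}$. Hence
$\alpha=0$, and $\varphi(x)=|x|$ at every point $x$ of this sphere.

For such a point, Theorem \ref{lip} gives $\varphi(sx/|x|)=s$ for all $s\ge|x|$.
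So Step 1 applies with $x/|x|$ in place of $e$, and the angle is again $\pi/2$
because $z(x)=ir$. By \eqref{roots}, $\re x=0$ and $G\cdot x\equiv0$. These
points $x$ form an $(N-2)$-sphere, and thus they span $\im\A$. So $g$ has real
coefficients, and \eqref{roots} gives $g(q)=q-q^{-1}=q+q^{-1}e^2$.\\

Assume now that $\theta\ne\pi/2$. By Theorem \ref{lip}, $G(z)-z$ is bounded in
$\E$. So $G$ has a radial limit $G_s=\alpha_s+i\beta_s$ at $\cos s+i\sin s$ for
almost every $s\in(0,\pi)$. We consider only such values of $s$.\\

STEP 3: {\sl There is a unit vector $d\perp e$ such that $\beta_s\in\R d$ for
almost every $s$.}\\

By \eqref{roots} we have $\beta_s\perp e$. By \eqref{ray}, the set
$\{\alpha_s+I\beta_s:I\in\Sp\}$ contains the two distinct points
$p_\pm=2\cos(s\mp\theta)e$. In particular $\beta_s\ne0$. Let $s'\ne s$ satisfy
\begin{equation}\label{inter}
\cos(s+s')<\cos2\theta<\cos(s-s').
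\end{equation}
We claim that $\beta_{s'}$ is parallel to $\beta_s$. For $I\in\Sp$ we have
\[
Q(G_{s'}-\alpha_s-I\beta_s)
=Q(G_{s'}-\alpha_s)+|\beta_s|^2-2(G_{s'}-\alpha_s)\cdot(I\beta_s),
\]
and the right side defines a real affine map $T:\im\A\to\C$. For real $t$,
\[
Q(G_{s'}-te)=(t-2\cos(s'-\theta))(t-2\cos(s'+\theta)).
\]
So the values of $T$ at the two points of $\Sp$ which correspond to $p_\pm$ are
real, and their product is
\[
16(\cos s-\cos s')^2\,(\cos2\theta-\cos(s+s'))\,(\cos2\theta-\cos(s-s'))<0 .
\]
Hence $T$ vanishes at a point of the open unit ball of $\im\A$.

Suppose that $\beta_{s'}$ is not parallel to $\beta_s$. Then $\im T$ is not
constant, and so $T$ is onto. Every affine map close to $T$ then vanishes at a
point of the open ball. Since $\dim\im\A\ge3$, it vanishes on a line through that
point, and therefore at a point of $\Sp$. We apply this to the map obtained by
replacing $G_s$ and $G_{s'}$ with $G(z)$ and $G(w)$, where $z,w\in\E$ have
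arguments $s,s'$ and are close to the unit circle. By \eqref{zeros}, the spheres
$g([z])$ and $g([w])$ meet. This contradicts injectivity and proves the claim.

Condition \eqref{inter} is open. Let $\vartheta\in(0,\pi)$ satisfy
$\cos\vartheta=\cos2\theta$. Then, for each $s\in(0,\pi)$, the condition holds on
the nonempty interval
\[
|s-\vartheta|<s'<\min(s+\vartheta,\,2\pi-s-\vartheta).
\]
So the line $\R\beta_s$ is almost everywhere constant near each point of
$(0,\pi)$, and the step follows.\\

STEP 4: {\sl The statement holds when $\theta\ne\pi/2$.}\\

Let $y\in\A$ be orthogonal to $e$ and $d$. The function
$G(z)\cdot y-(z+z^{-1})\re y$ is bounded in $\E$, vanishes at infinity, and has
real boundary values almost everywhere by Step 3. So it is zero. Hence
\[
G(z)=(z+z^{-1})(e\cos\theta+y_0)+\kappa(z)d,
\]
where $y_0$ is the projection of $1$ onto $\{e,d\}^\perp$ and $\kappa$ is real on
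the real axis. By \eqref{roots},
\[
\kappa(z)^2=(z-z^{-1})^2\sin^2\theta-(z+z^{-1})^2|y_0|^2 .
\]
Letting $z$ decrease to $1$ we get $y_0=0$. After changing the sign of $d$ if
necessary, $\kappa(z)=(z-z^{-1})\sin\theta$. Thus $G(z)=z+z^{-1}b_1$, where
$1=e\cos\theta+d\sin\theta$ and
\[
b_1=e\cos\theta-d\sin\theta=2e\cos\theta-1=e^2 .\qedhere
\]
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The Koebe functions attain the bounds by Example \ref{koebe}. For the converse,
let $g$ be associated to $f$ as before.

Assume first that $a_2=2e$ with $|e|=1$. Then $b_0=-2e$, and Theorem \ref{lip}
gives
\[
s\le\varphi(-2e+se)\le\varphi(0)+s-2=s,\qquad s\ge2 .
\]
By Proposition \ref{rigid}, $g(q)=q-2e+q^{-1}e^2$, that is, $f=k_e$.

If $f$ omits a value of modulus $1/4$, or if equality holds in $(4)$ or in the
lower bound of $(3)$, then $|a_2|=2$ by \eqref{cover}, \eqref{growth} and
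\eqref{dist}. We are thus in the previous case.

Finally assume that equality holds in the upper bound of $(3)$, and write
$x=f(q)^{-1}=|x|e$. Then $\varphi(x)=\varphi(0)+|x|$. Since $\varphi$ is
$1$-Lipschitz, $\varphi(-2e+se)=s$ for $2\le s\le2+|x|$. Proposition \ref{rigid}
gives $f=k_e$ once more.
\end{proof}

\end{document}
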